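\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\DL}{\mathbf{D}}
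\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title[Sharp constants and duality for Property (A)]{Sharp constants and duality for bases with Property (A)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A65, 46B15, 46B03}

\begin{abstract}
Albiac, Ansorena, Blasco, Chu and Oikhberg found a $1$-symmetric basis with Property (A) whose suppression unconditional constant $K_s$ is larger than $1$. We prove that the values of $K_s$ on such bases fill exactly the interval $[1,2)$, and that the supremum of their lattice unconditional constants is $3$ for real scalars and $\pi+1$ for complex scalars. The bound $2$ turns out to come from duality rather than from symmetry. Although Property (A) does not imply unconditionality, we show that if a basis and its dual basis both have Property (A), then the dual basis is $1$-greedy and $K_s\le 2$; in this larger class the value $2$ is attained. Consequently, Property (A) does not dualize in infinite dimensions, and a basis and its dual acquire Property (A) under the same renorming if and only if the basis is unconditional and bidemocratic.
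\end{abstract}
\maketitle

\section{Introduction}\noindent
The isometric theory of greedy bases asks what can be said about a basis when one of the constants that measure the efficiency of the thresholding greedy algorithm equals $1$. A recurring theme is how much unconditionality such an assumption forces. This paper gives a sharp answer for symmetric bases with Property (A) and, more generally, for bases that share Property (A) with their duals.

We first fix the terminology. Let $\XX$ be an infinite-dimensional Banach space over $\FF=\RR$ or $\CC$. A \emph{basis} of $\XX$ is a bounded sequence $\BB=(\xx_n)_{n=1}^\infty$ with dense linear span that admits a bounded sequence $\BB^*=(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. The \emph{dual basis} $\BB^*$ is regarded as a basis of its closed span in $\XX^*$. For $A\subset\NN$ finite and a family $\varepsilon$ of \emph{signs}, that is, scalars of modulus one, we write
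\[
S_A x=\sum_{n\in A}\xx_n^*(x)\,\xx_n,\qquad \Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,\xx_n,\qquad \Ind^*_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,\xx^*_n,
\]
and we omit $\varepsilon$ when all the signs are $1$. The set $A$ is a \emph{greedy set} of $x$ if $\abs{\xx_n^*(x)}\ge\abs{\xx_k^*(x)}$ for all $n\in A$ and $k\notin A$.

The \emph{suppression unconditional constant} $K_s$ is the least $C\in[1,\infty]$ such that $\norm{S_Ax}\le C\norm{x}$ for all finitely supported $x$ and all $A$. If $A$ is restricted to the greedy sets of $x$ we get the \emph{quasi-greedy constant} $C_q$. The \emph{lattice unconditional constant} $K_l$ is the supremum of the norms of the diagonal operators with entries of modulus at most one. Thus $C_q\le K_s\le K_l$, and $K_l\le 2K_s$ if $\FF=\RR$. The basis is unconditional when $K_s<\infty$. It is \emph{$1$-symmetric} if permuting the coefficients of a vector does not change its norm, and \emph{$\Delta$-bidemocratic} if
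\[
\norm{\Ind_{\varepsilon,A}}\,\|\Ind^*_{\delta,B}\|\le\Delta m
\]
whenever $\abs A,\abs B\le m$ and $\varepsilon,\delta$ are families of signs.

Greedy bases were introduced by Konyagin and Temlyakov \cite{KT}. A basis is \emph{$1$-greedy} if $\norm{x-S_Ax}\le\norm{x-y}$ whenever $A$ is a greedy set of $x$ and $y$ is a linear combination of at most $\abs A$ basis vectors. It is \emph{$1$-almost greedy} if this holds for $y=S_Bx$, $\abs B\le\abs A$. It has \emph{Property (A)} if
\[
\norm{x+\Ind_{\varepsilon,A}}\le\norm{x+\Ind_{\delta,B}}
\]
for all signs whenever $\sup_n\abs{\xx_n^*(x)}\le1$, $\abs A\le\abs B<\infty$, and $A$, $B$ and the support of $x$ are pairwise disjoint. These notions are tied together as follows.

\begin{theorem}[\cite{AW,AA16,AA17}]\label{thm:known}
A basis is $1$-greedy if and only if it has Property (A) and $K_s=1$. It satisfies $C_q=1$ if and only if $K_s=1$. It is $1$-almost greedy if and only if it has Property (A).
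\end{theorem}

Albiac, Ansorena, Blasco, Chu and Oikhberg showed that the condition $K_s=1$ is not redundant in the first of these statements.

\begin{theorem}[{\cite[Theorem 1.7]{AABCO}}]\label{thm:source}
There is a $1$-symmetric and $1$-bidemocratic basis, equivalent to the canonical basis of $\ell_1$, that has Property (A) and satisfies $K_s>1$.
\end{theorem}

Their examples are the unit vector systems of certain spaces $\DL_\ww$. They proved that the supremum of $K_s$ over these spaces lies between $3/2$ and $2$, and that for real scalars the supremum of $K_l$ lies between $2$ and $4$ (see \cite[Section 3]{AABCO}). They also asked whether there are universal bounds for unconditional bases with Property (A) \cite[Question 3.10]{AABCO}.

In that generality there are none. Albiac, Ansorena, Berasategui and Bern\'a \cite{AABB} constructed conditional bases with Property (A), as well as unconditional ones with $K_s$ arbitrarily large. After further work in \cite{AABB2}, Marcos and Ansorena \cite{MA} proved that every quasi-greedy bidemocratic basis has Property (A) under an equivalent norm. These results do not decide how far Theorem~\ref{thm:source} can be pushed in its own setting.

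\begin{question}\label{Q1}
How large can $K_s$ and $K_l$ be for a $1$-symmetric basis with Property (A)?
\end{question}

A second problem left open in \cite{AABCO} concerns duality. Proposition 4.2 of that paper gives a negative answer to the finite-dimensional version of the next question.

\begin{question}[{\cite[Section 4]{AABCO}}]\label{Q2}
Does Property (A) pass from a basis of an infinite-dimensional space to its dual basis?
\end{question}

The two questions are closely related, and our main result leads to the solution of both.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\BB$ be a basis such that both $\BB$ and $\BB^*$ have Property (A). Then $\BB^*$ is $1$-greedy, and $\BB$ is $1$-bidemocratic and unconditional, with
\[
K_s=C_q\le2.
\]
Moreover:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
\item\label{main:sym} Every $1$-symmetric basis with Property (A) satisfies the hypothesis. The set of values of $K_s$ on these bases is exactly $[1,2)$, and each value is taken by a basis equivalent to the canonical basis of $\ell_1$.
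\item\label{main:two} There is a basis that satisfies the hypothesis and has $K_s=2$.
\end{enumerate}
\end{theorem}

For the lattice constant we obtain the following.

\begin{theorem}\label{thm:lattice}
The supremum of $K_l$ over all $1$-symmetric bases with Property (A) is $3$ if $\FF=\RR$ and $\pi+1$ if $\FF=\CC$. If $\FF=\RR$, the maximum of $K_l$ over all bases $\BB$ such that $\BB$ and $\BB^*$ have Property (A) is $4$.
\end{theorem}

In the symmetric case, the suprema of $K_s$ and $K_l$ are already approached by the spaces $\DL_\ww$. Applied to the bases from \cite{AABB}, the Main Theorem answers Question~\ref{Q2} in the negative.

\begin{corollary}\label{cor:nodual}
If a basis has Property (A) and $K_s>2$, in particular if it has Property (A) and is conditional, then its dual basis fails Property (A).
\end{corollary}

Section~\ref{s:levelled} introduces levelled seminorms, which are our main tool, and gives two ways of building them. Section~\ref{s:dual} proves the first assertion of the Main Theorem and a criterion for Property (A) to dualize. Section~\ref{s:sharp} computes the sharp constants. In Section~\ref{s:remarks} we give conditions that force $K_s=1$, and we characterize the bases that satisfy the hypothesis of the Main Theorem after renorming.

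\section{Building levelled seminorms}\label{s:levelled}\noindent
We work in $c_{00}$, with unit vectors $(\ee_j)_{j=1}^\infty$, projections $S_Af=f\chi_A$ for $A\subset\NN$, and the bilinear pairing $\pair fg=\sum_if(i)g(i)$. We put $\sigma(f)=\sum_if(i)$, and $\sgn(a)=a/\abs a$ with $\sgn(0)=1$. An index $j$ is a \emph{peak} of $f$ if $\abs{f(j)}=\norm f_\infty$.

A norm $F$ on $c_{00}$ is \emph{admissible} if $c\norm f_\infty\le F(f)\le C\norm f_1$ for some constants $c,C>0$. Every basis $\BB$ induces the admissible norm $F(f)=\norm{\sum_if(i)\xx_i}$, and every admissible norm arises in this way, by completion. We attribute to $F$ the constants and the properties of $\BB$. The dual basis induces the admissible norm
\[
F^*(g)=\sup\{\abs{\pair fg}\colon f\in c_{00},\ F(f)\le1\},\qquad g\in c_{00}.
\]
We have $F^{**}\le F$ and $F^{***}=F^*$. Since $\pair{S_Af}{g}=\pair{f}{S_Ag}$, we also have $K_s(F^{**})=K_s(F^*)$, and
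\begin{equation}\label{eq:criterion}
K_s(F^*)=1\iff F^{**}(S_Af)\le F(f)\ \text{ for all $f$ and $A$}.
\end{equation}

A seminorm $F$ on $c_{00}$ has \emph{Property (A)} if
\begin{equation}\label{eq:A}
F(f+\alpha\ee_j)=F(f+\beta\ee_k)\quad\text{whenever } j,k\notin\supp(f),\ \abs\alpha=\abs\beta\ge\norm f_\infty .
\end{equation}
The case $j=k$ is allowed. By iterating \eqref{eq:A}, and by noting that $f$ is the midpoint of $f\pm\alpha\ee_j$, we get two rules that will be used constantly.
\begin{enumerate}[leftmargin=2.5em]
\item[(R)] \emph{Relocation.} The coefficients on a set of peaks of $f$ can be moved, with arbitrary new signs, to any set of the same cardinality that avoids the rest of the support. This does not change $F(f)$.
\item[(D)] \emph{Deletion.} If $A$ is a greedy set of $f$, then $F(f-S_Af)\le F(f)$.
\end{enumerate}
In view of these rules and a density argument, \eqref{eq:A} agrees with the definition given for bases. If $F$ has Property (A), then $\varphi_F(m)=F(\Ind_{\varepsilon,A})$ depends only on $m=\abs A$, and it is nondecreasing.

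\begin{definition}
A seminorm $F$ on $c_{00}$ is \emph{levelled} if it has Property (A) and
\begin{equation}\label{eq:L}
F(S_{D^c}f+a\Ind_D)\le F(f)\quad\text{whenever}\quad a:=\frac1{\abs D}\sum_{i\in D}\abs{f(i)}\ge\norm{S_{D^c}f}_\infty,
\end{equation}
where $D\subset\NN$ is finite and nonempty.
\end{definition}

By (R), we may replace $\Ind_D$ with any $\Ind_{\varepsilon,D}$ in \eqref{eq:L}. A supremum of levelled seminorms is levelled, provided it is finite at each vector. If $F$ is levelled, then taking $D\supset\supp(f)$ gives
\begin{equation}\label{eq:flat}
\frac{\varphi_F(m)}m\norm f_1\le F(f),\qquad\abs{\supp(f)}\le m.
\end{equation}

We call $F$ \emph{$1$-spreading} if $F(\sum_if(i)\ee_{n_i})=F(f)$ for all $f$ and all $n_1<n_2<\cdots$. Every $1$-symmetric norm is $1$-spreading.

\begin{lemma}\label{lem:spreading}
A $1$-spreading seminorm with Property (A) is levelled.
\end{lemma}

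\begin{proof}
Let $f$, $D$ and $a$ be as in \eqref{eq:L}. Write $D=\{j_1,\dots,j_d\}$ with $\abs{f(j_1)}\ge\dots\ge\abs{f(j_d)}$. Let $D_r=\{j_1,\dots,j_r\}$, let $a_r$ be the mean of $\abs f$ on $D_r$, and put $f_r=S_{D_r^c}f+a_r\Ind_{D_r}$. Since $a_r\ge a$ and $a_r\ge\abs{f(j_r)}$, the set $D_r$ consists of peaks of $f_r$. In particular $F(f_1)=F(f)$, so it is enough to prove that $F(f_{r+1})\le F(f_r)$ for $r<d$.

Set $j=j_{r+1}$, $\theta=\sgn f(j)$, $J=\{(r+1)j,\dots,(r+1)j+r\}$, and
\[
h=\sum_{i\notin D_{r+1}}f(i)\,\ee_{(r+1)i},\qquad v_p=h+\theta\bigl(\abs{f(j)}\ee_p+a_r\Ind_{J\setminus\{p\}}\bigr),\quad p\in J.
\]
The map that sends $j$ to $p$ and every other $i$ to $(r+1)i$ is increasing. Spreading $f_r$ along it and then relocating $r$ peaks produces $v_p$, so $F(v_p)=F(f_r)$. The mean of the vectors $v_p$ is $h+\theta a_{r+1}\Ind_J$, which is obtained from $f_{r+1}$ by a spreading and a relocation. Convexity finishes the proof.
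\end{proof}

We next compare $F$ with $F^{**}$. A sequence $(z_n)$ in $c_{00}$ is \emph{escaping} if $\norm{z_n}_\infty\to0$ and every finite set is disjoint from $\supp(z_n)$ for large $n$.

\begin{lemma}\label{lem:bidual}
Let $F$ be an admissible norm.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=iii]
\item\label{bi:1} $F^{**}(f)$ is the minimum of $\liminf_nF(f+z_n)$ over all escaping sequences $(z_n)$.
\item\label{bi:2} If $F$ has Property (A), or is levelled, then the same is true of $F^{**}$.
\item\label{bi:3} If $F$ has Property (A), then $\varphi_{F^{**}}=\varphi_F$, $C_q(F)\le2$, and $F\le C_q(F)\,F^{**}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{bi:1} If $(z_n)$ is escaping and $g\in c_{00}$, then $\pair fg=\pair{f+z_n}g$ for large $n$. Hence $F^{**}(f)\le\liminf_nF(f+z_n)$. On the other hand, by the Hahn--Banach theorem, the $F$-distance from $f$ to the span of $\{\ee_i\colon i>N\}$ is at most $F^{**}(f)$ for every $N$. So, given $n$, there are disjointly supported vectors $u_1,u_2,\dots$, all supported beyond $n$ and beyond $\supp(f)$, with $F(f+u_i)\le F^{**}(f)+1/n$. They are bounded in $\ell_\infty$. The mean $z_n$ of sufficiently many of them satisfies $\norm{z_n}_\infty\le1/n$ and $F(f+z_n)\le F^{**}(f)+1/n$.

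\ref{bi:2} Apart from the trivial cases $\alpha=0$ and $a=0$, the hypotheses of \eqref{eq:A} and \eqref{eq:L} remain true for $f+z_n$ when $(z_n)$ is escaping and $n$ is large. Now apply \ref{bi:1}.

\ref{bi:3} Rule (D) gives $C_q(F)\le2$. Let $(z_n)$ be escaping. For large $n$, $\supp(f)$ is a greedy set of $f+z_n$, so $F(f)\le C_q(F)F(f+z_n)$. For large $n$ we also have $F(\Ind_A+z_n)=F(-\Ind_A+z_n)$, whence $F(\Ind_A)\le F(\Ind_A+z_n)$. Again we apply \ref{bi:1}.
\end{proof}

Our first construction is a variant of those in \cite[Section 2]{AABCO} and \cite[Section 3]{AABB}. The device of adding a peak to the set $E$ comes from \cite[Lemma 2.3]{AABCO}.

Let $y$ be a scalar sequence, and suppose that $\rho$ is a permutation of $\NN$ for which $(\abs{y(\rho(n))})_{n=1}^\infty$ is nonincreasing. Put $\Gamma_n=\{\rho(1),\dots,\rho(n)\}$ and $s_n=\sum_{i\in\Gamma_n}\abs{y(i)}$. For $f\in c_{00}$ and $\abs E=n<\infty$ define
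\[
\Psi_y(E;f)=\frac{2s_n}n\sum_{i\in E}\abs{f(i)}+\Bigl|\sum_{i\notin E\cup\Gamma_n}y(i)f(i)\Bigr|,\qquad\Psi_y(f)=\sup_E\Psi_y(E;f).
\]
If $n=0$, the first term is $0$ and $\Gamma_0=\emptyset$. Then $\Psi_y$ is a seminorm, and
\begin{equation}\label{eq:Psi}
\max\{\abs{\pair fy},\,2\norm y_\infty\norm f_\infty\}\le\Psi_y(f)\le2\norm y_\infty\norm f_1.
\end{equation}

\begin{lemma}\label{lem:Psi}
The seminorm $\Psi_y$ is levelled.
\end{lemma}

\begin{proof}
Suppose that $\norm f_\infty=1$, $\abs E=n$, and $k\notin E$ is a peak of $f$. Let $S=\sum_{i\in E}\abs{f(i)}\le n$. Since $(s_n/n)$ is nonincreasing,
\[
\frac{s_{n+1}}{n+1}(S+1)-\frac{s_n}nS\ge s_{n+1}-s_n.
\]
So, when $k$ is added to $E$, the first term of $\Psi_y(E;f)$ grows by at least $2(s_{n+1}-s_n)$. The sum in the second term loses at most two summands, and each of them has modulus at most $\abs{y(\rho(n+1))}=s_{n+1}-s_n$. Therefore, for $f\ne0$, the supremum that defines $\Psi_y(f)$ may be restricted to sets that contain all the peaks of $f$.

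In the situation of \eqref{eq:A}, let $j\in E$. Put $E'=E$ if $k\in E$, and $E'=(E\setminus\{j\})\cup\{k\}$ otherwise. Then $\Psi_y(E;f+\alpha\ee_j)=\Psi_y(E';f+\beta\ee_k)$. This gives one inequality in \eqref{eq:A}, and the other follows by symmetry. In the situation of \eqref{eq:L}, the set $D$ consists of peaks of $f'=S_{D^c}f+a\Ind_D$, and $\Psi_y(E;f')=\Psi_y(E;f)$ for all $E\supset D$.
\end{proof}

The second construction merges two properties that are enjoyed by two different norms.

\begin{lemma}\label{lem:sandwich}
Let $\Psi\le H$ be admissible norms such that $\Psi$ is levelled and $K_s(H^*)=1$. Let $F$ be the supremum of all levelled seminorms bounded above by $H$. Then $\Psi\le F\le H$, $F$ is levelled, and $K_s(F^*)=1$.
\end{lemma}

\begin{proof}
Only the last claim needs a proof. By Lemma~\ref{lem:bidual}, $P=F^{**}$ is levelled. Put $G(f)=\max_AP(S_Af)$. By (D), the maximum may be restricted to sets $A$ that contain any prescribed set of peaks of $f$. In the situation of \eqref{eq:A} this gives
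\[
G(f+\alpha\ee_j)=\max_AP(S_Af+\alpha\ee_j)=\max_AP(S_Af+\beta\ee_k)=G(f+\beta\ee_k),
\]
and in that of \eqref{eq:L} it gives
\[
G(S_{D^c}f+a\Ind_D)=\max_{A\supset D}P(S_{A\setminus D}f+a\Ind_D)\le\max_{A\supset D}P(S_Af)\le G(f).
\]
Thus $G$ is levelled. Since $P\le H^{**}$, \eqref{eq:criterion} shows that $G\le H$. Hence $G\le F$ by the definition of $F$, and $K_s(F^*)=1$ by \eqref{eq:criterion}.
\end{proof}

\section{Property (A) and the dual basis}\label{s:dual}\noindent
The key to the Main Theorem is that, when Property (A) holds on both sides of the duality, a functional with a single peak is almost normed by a vector that peaks at the same index.

\begin{lemma}\label{lem:align}
Let $P$ and $Q$ be admissible norms with Property (A) such that $P^*=Q$ and $Q^*=P$. Suppose that $Q(g)=1$ and that $j$ is the only peak of $g$. Then for every $\eta>0$ there is $f\in c_{00}$ such that $P(f)\le1+\eta$, $\pair fg=1$, and $j$ is a peak of $f$.
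\end{lemma}

\begin{proof}
Put $I=\supp(g)$ and $\gamma=\abs{g(j)}-\max_{i\ne j}\abs{g(i)}>0$. Take $f_n$ with $P(f_n)\le1$ and $\pair{f_n}g\to1$, and let $\xi$ be a limit point of $(S_If_n)$. Then $\pair\xi g=1$, and for every $\eta>0$ there is $z\in c_{00}$ with
\begin{equation}\label{eq:xi}
\supp(z)\cap I=\emptyset,\qquad P(\xi+z)\le1+\eta.
\end{equation}
It suffices to show that $j$ is a peak of $\xi$. Indeed, by (D), we can then obtain $f$ by deleting from $\xi+z$ the coefficients of modulus larger than $\norm\xi_\infty$.

Changing the sign of $g(j)$ yields a vector $\tilde g$ with $Q(\tilde g)=1$, so $\Re\pair\xi{\tilde g}\le1=\pair\xi g$ by \eqref{eq:xi}. As the new sign is arbitrary, $\xi(j)g(j)\ge0$. We may therefore write $\xi(j)=\theta b$, where $b\ge0$ and $\theta=\overline{\sgn g(j)}$.

\smallskip\noindent\emph{Step 1: the $j$th coefficient of $\xi$ can be moved.} We claim that there is a constant $C$, depending only on $g$ and $Q$, with the following property. If $z$ satisfies \eqref{eq:xi} and $p\notin I\cup\supp(z)$, then there is $r_p\in\FF$ such that
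\begin{equation}\label{eq:move}
P\bigl(S_{I\setminus\{j\}}\xi+\theta b\,\ee_p+z+r_p\,\ee_j\bigr)\le1+C\eta.
\end{equation}
Let $x=\xi+z$, and let $\tau$ be the operator that swaps the coordinates $j$ and $p$. Take $h\in c_{00}$ with $h(j)=0$ and $\norm h_\infty=\gamma/2$. The vector $\tau g+h$ vanishes at $j$ and has a peak at $p$. By (R), $Q(g+\tau h)=Q(\tau g+h)$, and also $Q(\tau g)=1$. Hence
\[
1+\Re\pair{\tau x}h=\Re\pair x{g+\tau h}\le(1+\eta)\,Q(\tau g+h)\le(1+\eta)(1+Q(h)).
\]
If $Q\ge c\norm\cdot_\infty$, it follows that $\Re\pair{\tau x}h\le(1+C\eta)Q(h)$ with $C=1+2/(c\gamma)$. By homogeneity, the functional $\pair{\tau x}\cdot$ has norm at most $1+C\eta$ on the hyperplane $\{h\colon h(j)=0\}$ of $(c_{00},Q)$. A Hahn--Banach extension of it to $c_{00}$ is represented by $\tau x+r_p\ee_j$ for some scalar $r_p$. Since $Q^*=P$, this is \eqref{eq:move}.

\smallskip\noindent\emph{Step 2: a transfer of mass.} Assume that $a:=\norm\xi_\infty>b$. Let $D\subset I\setminus\{j\}$ be the set of peaks of $\xi$, let $d=\abs D$, and put $\xi_0=S_{I\setminus(D\cup\{j\})}\xi$. Fix $t>0$ such that
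\[
(d+1)t\le a-b,\qquad\norm{\xi_0}_\infty\le a-t.
\]
Given $\eta>0$, take $z$ as in \eqref{eq:xi} and put $Z=\supp(z)\cup\{j\}$. Choose a set $J$ of cardinality $d+1$ disjoint from $I\cup Z$.

For $p\in J$, delete from the vector in \eqref{eq:move} the coefficients of modulus larger than $a$, all of which lie in $Z$. Then relocate the peaks in $D$ to $J\setminus\{p\}$. The result is a vector
\[
v_p=\xi_0+\theta\bigl(a\Ind_{J\setminus\{p\}}+b\,\ee_p\bigr)+z_p,\qquad\supp(z_p)\subset Z,
\]
with $P(v_p)\le1+C\eta$. Fix $q\in J$, and form the convex combination of these vectors that gives the weight $t/(a-b)$ to each $p\ne q$. It has the form
\[
\xi_0+\theta\bigl((a-t)\Ind_{J\setminus\{q\}}+(b+dt)\ee_q\bigr)+z',\qquad\supp(z')\subset Z.
\]
By the choice of $t$, its coefficients of modulus larger than $a-t$ lie in $Z$. Delete them, and relocate the peaks in $J\setminus\{q\}$ to $D$, with the signs of $\xi$. We arrive at
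\[
v=\xi_0+\Bigl(1-\frac ta\Bigr)S_D\xi+\theta(b+dt)\ee_q+z'',\qquad\supp(z'')\subset Z,
\]
with $P(v)\le1+C\eta$. The vector $g'=g-g(j)\ee_j+g(j)\ee_q$ vanishes on $Z$, and $Q(g')=1$. Therefore
\[
1+C\eta\ge\Re\pair v{g'}=1-\frac ta\,\Re\pair{S_D\xi}g+dt\abs{g(j)}\ge1+dt\gamma.
\]
Since $C$, $d$, $t$ and $\gamma$ do not depend on $\eta$, this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $P$ and $Q$ are as in Lemma~\ref{lem:align}, then $K_s(P)=K_s(Q)=1$, and $\varphi_P(m)\varphi_Q(m)\le m$ for all $m\in\NN$.
\end{proposition}

\begin{proof}
For the first claim it suffices to show that $Q(g)\le Q(g+s\ee_l)$ whenever $l\notin\supp(g)$ and $s\in\FF$. By continuity and homogeneity we may assume that $g$ has only one peak $j$ and that $Q(g)=1$. By convexity we may also assume that $\abs s\le\abs{g(j)}$.

Put $h=g-g(j)\ee_j$. Then $Q(h+g(j)\ee_l)=1$. Given $\eta>0$, Lemma~\ref{lem:align} provides $f$ with a peak at $l$ such that $P(f)\le1+\eta$ and $\pair f{h+g(j)\ee_l}=1$. Choose $k\notin\supp(f)\cup\supp(g)$ and let $f'=f-f(l)\ee_l+f(l)\ee_k$. Then $P(f')=P(f)$ and $f'(l)=0$. Consequently,
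\begin{align*}
1=\pair{f'}{h+g(j)\ee_k+s\ee_l}&\le(1+\eta)\,Q(h+g(j)\ee_k+s\ee_l)\\
&=(1+\eta)\,Q(g+s\ee_l),
\end{align*}
where the last equality comes from relocating the peak $k$ to $j$. Thus $K_s(Q)=1$, and $K_s(P)=1$ by duality.

For the second claim we pass to a spreading model. By the theorem of Brunel and Sucheston \cite{BS}, there is an infinite set $M\subset\NN$ such that the limit
\[
R\Bigl(\sum_{i=1}^ka_i\ee_i\Bigr)=\lim_{\substack{n_1<\dots<n_k\text{ in }M\\ n_1\to\infty}}P\Bigl(\sum_{i=1}^ka_i\ee_{n_i}\Bigr)
\]
exists for all $k$ and all $(a_i)\in\FF^k$. For fixed $k$ the convergence is uniform on bounded sets, by equicontinuity. The norm $R$ is $1$-spreading, has Property (A), and satisfies $\varphi_R=\varphi_P$. By Lemma~\ref{lem:spreading}, it is levelled.

Since $K_s(P)=1$, each set $B$ of cardinality $m$ supports a vector $f_B$ with $P(f_B)=1$ and $\sigma(f_B)=Q(\Ind_B)=\varphi_Q(m)$. Let $\min B\to\infty$ with $B\subset M$, and take a limit point of the $m$-tuples of coefficients of the vectors $f_B$. We obtain $f$ supported in $\{1,\dots,m\}$ with $R(f)=1$ and $\norm f_1\ge\varphi_Q(m)$. Now apply \eqref{eq:flat} to $R$.
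\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
Let $F$ be the norm induced by $\BB$. By Lemma~\ref{lem:bidual}\ref{bi:2}, Proposition~\ref{prop:rigid} applies to $P=F^{**}$ and $Q=F^*$. Hence $\BB^*$ is $1$-suppression unconditional, and so it is $1$-greedy by Theorem~\ref{thm:known}. By Lemma~\ref{lem:bidual}\ref{bi:3}, $\varphi_F=\varphi_P$, so $\BB$ is $1$-bidemocratic. By the same lemma,
\[
F(S_Af)\le C_q(F)\,P(S_Af)\le C_q(F)\,P(f)\le C_q(F)\,F(f)
\]
for all $f$ and $A$. Therefore $K_s(F)=C_q(F)\le2$.
\end{proof}

To produce examples we need a result in the opposite direction.

\begin{proposition}\label{prop:dualize}
If $F$ is a levelled admissible norm and $K_s(F^*)=1$, then $F^*$ has Property (A).
\end{proposition}

\begin{proof}
The norm $P=F^{**}$ is levelled and $K_s(P)=1$. Let $h\in c_{00}$, $j,k\notin\supp(h)$, and $\abs\alpha=\abs\beta\ge\norm h_\infty$ with $\alpha\neq0$. Choose $f$ supported in $\supp(h)\cup\{j\}$ with $P(f)=1$ and $\pair f{h+\alpha\ee_j}=F^*(h+\alpha\ee_j)$. By the intermediate value theorem, there is $a\ge\abs{f(j)}$ such that
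\[
a-\abs{f(j)}=\sum_{i\ne j}(\abs{f(i)}-a)^+.
\]
This says that $a$ is the mean of $\abs f$ on $D=\{j\}\cup\{i\colon\abs{f(i)}>a\}$. Define $u(j)=0$ and $u(i)=\min\{\abs{f(i)},a\}\sgn f(i)$ for $i\ne j$. Since $k\notin\supp(u)$, \eqref{eq:L} and (R) give $P(u+a\,\overline{\sgn\beta}\,\ee_k)\le1$. Hence
\begin{align*}
F^*(h+\beta\ee_k)&\ge\Re\pair uh+a\abs\alpha\\
&\ge\Re\pair fh-(a-\abs{f(j)})\abs\alpha+a\abs\alpha\ge F^*(h+\alpha\ee_j).
\end{align*}
The reverse inequality follows by symmetry.
\end{proof}

\section{The sharp unconditionality constants}\label{s:sharp}\noindent
We begin with upper bounds for symmetric bases. As in \cite[Lemma 3.1 and Proposition 3.7]{AABCO}, the coefficients to be suppressed are pushed to infinity. Let $\kappa=2$ if $\FF=\RR$ and $\kappa=\pi$ if $\FF=\CC$.

\begin{proposition}\label{prop:upper}
Let $F$ be a $1$-symmetric admissible norm with Property (A). Then $F^*$ has Property (A), $K_s(F)<2$, and $K_l(F)\le\kappa+1$.
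\end{proposition}

\begin{proof}
We may assume that $F(\ee_1)=1$. By Lemma~\ref{lem:spreading}, $F$ is levelled. By \eqref{eq:flat}, the sequence $(\varphi_F(m)/m)$ is nonincreasing, and its limit $\omega$ satisfies
\[
\omega\norm f_1\le F(f)\le\norm f_1,\qquad f\in c_{00}.
\]
Put $B_m=\{m+1,\dots,2m\}$ and $u_m=\Ind_{B_m}/m$. The sequence $(u_m)$ is escaping and $F(u_m)\to\omega$. Let $f$ be supported in $\{1,\dots,m\}$ and let $A\subset\NN$. Shifting $S_{A^c}f$ into $B_m$ and averaging over the permutations of $B_m$, we get
\begin{equation}\label{eq:push}
F\bigl(S_Af+\sigma(S_{A^c}f)\,u_m\bigr)\le F(f).
\end{equation}
By Lemma~\ref{lem:bidual}\ref{bi:1} and \eqref{eq:criterion}, $K_s(F^*)=1$. So $F^*$ has Property (A) by Proposition~\ref{prop:dualize}.

Letting $m\to\infty$ in \eqref{eq:push} also gives $F(S_Af)\le F(f)+\omega\norm{S_{A^c}f}_1$. If $\omega=0$, then $K_s(F)=1$. If $\omega>0$, we use
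\[
\omega\norm{S_{A^c}f}_1=\omega\norm f_1-\omega\norm{S_Af}_1\le F(f)-\omega F(S_Af)
\]
to obtain $K_s(F)\le2/(1+\omega)<2$.

To bound $K_l$ it suffices, by convexity, to estimate $F(\mu f)$ when $\mu$ is a sequence of signs. For a bounded sequence $\nu$ put $T(\nu)=\nu f-\sigma(\nu f)u_m$. The map $T$ is linear, and \eqref{eq:push} says that $V_A=T(\chi_A)+\sigma(f)u_m$ satisfies $F(V_A)\le F(f)$. If $\FF=\RR$, then $\mu=\chi_A-\chi_{A^c}$ for some $A$, and $T(\mu)=V_A-V_{A^c}$. If $\FF=\CC$, put $A(\theta)=\{n\colon\Re(e^{-i\theta}\mu(n))>0\}$. Then
\[
\mu=\frac12\int_0^{2\pi}e^{i\theta}\chi_{A(\theta)}\,d\theta,\quad\text{and so}\quad T(\mu)=\frac12\int_0^{2\pi}e^{i\theta}\,V_{A(\theta)}\,d\theta.
\]
In both cases $F(T(\mu))\le\kappa F(f)$. Letting $m\to\infty$, we conclude that
\[
F(\mu f)\le\kappa F(f)+\omega\norm f_1\le(\kappa+1)F(f).\qedhere
\]
\end{proof}

To see that these bounds are optimal we use the spaces $\DL_\ww$. Given a positive nonincreasing sequence $\ww=(w_j)_{j=1}^\infty$, the space $\DL_\ww$ is the completion of $c_{00}$ under the norm
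\begin{equation}\label{eq:Dw}
\norm x_{\DL,\ww}=\sup_{E,\psi}\Biggl(\frac{w_1+\dots+w_n}n\sum_{i\in E}\abs{x(i)}+\Bigl|\sum_{j>n}w_j\,x(\psi(j))\Bigr|\Biggr).
\end{equation}
Here $E\subset\NN$ is finite, $n=\abs E$, $\psi$ is a bijection from $\{j\colon j>n\}$ onto $\NN\setminus E$, and the first term is $0$ if $n=0$. This norm is $1$-symmetric and has Property (A), and it is equivalent to the $\ell_1$-norm if $\inf_jw_j>0$ (see \cite[Lemma 2.1, Propositions 2.4 and 3.3]{AABCO}). The normalization $w_1=1$ used there only rescales the norm, and we drop it. The weights behind Theorem~\ref{thm:source} take two values, whereas ours have many widely separated steps.

\begin{proposition}\label{prop:lower}
As $\ww$ runs over the weights with $\inf_jw_j>0$, the supremum of $K_s(\norm\cdot_{\DL,\ww})$ is $2$ and the supremum of $K_l(\norm\cdot_{\DL,\ww})$ is $\kappa+1$.
\end{proposition}

\begin{proof}
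By Proposition~\ref{prop:upper}, only the lower bounds are needed. Fix $\lambda_1,\dots,\lambda_M\in\FF$ and $\zeta\in\{0,-1\}$, and put
\[
\lambda=\max_k\abs{\lambda_k},\qquad\Lambda=\max_{t_1,\dots,t_M\in[0,1]}\Bigl|\zeta+\sum_{k=1}^Mt_k\lambda_k\Bigr|.
\]
Let $L\ge2$ be an integer. The constants implicit in $O(1/L)$ will depend only on $\lambda_1,\dots,\lambda_M$. Define
\[
n_k=L^{2k},\qquad c_k=L^{M+1-k},\qquad\ww=1+\sum_{k=1}^Mc_k\,\chi_{[1,n_k]}.
\]
Let $I_1,\dots,I_M$ be consecutive integer intervals, starting at $1$, with $\abs{I_k}=n_k$. Put $f_k=\Ind_{I_k}/(c_kn_k)$ and $f=\sum_k\lambda_kf_k$, so that $\norm f_1=O(1/L)$. Choose $z\in c_{00}$ supported beyond $I_M$ with
\[
\norm z_1=1,\qquad\sigma(z)=\zeta,\qquad\norm z_\infty\sum_{k=1}^Mc_kn_k\le\frac1L.
\]
We have $\abs{I_k\cap[1,n_k]}\ge n_k(1-1/L)$. So the choice $E=\emptyset$, $\psi=\mathrm{id}$ gives
\begin{equation}\label{eq:below}
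\begin{aligned}
\bigl\|\abs f\bigr\|_{\DL,\ww}&\ge\sum_k\abs{\lambda_k}-O(1/L),\\
\bigl\|\abs f+\abs z\bigr\|_{\DL,\ww}&\ge1+\sum_k\abs{\lambda_k}-O(1/L).
\end{aligned}
\end{equation}
We claim that $x=f+z$ satisfies
\begin{equation}\label{eq:above}
\norm x_{\DL,\ww}\le\max\{1,\Lambda\}+16\lambda+O(1/L).
\end{equation}

Fix $E$, $n$ and $\psi$ as in \eqref{eq:Dw}. If $n\ge1$, write $n=L^{2r}$ with $r\in\RR$. Then
\[
\frac{w_1+\dots+w_n}n-1=\sum_kc_k\min\Bigl\{1,\frac{n_k}n\Bigr\}=L^{M+1-r}\sum_kL^{-\abs{k-r}}\le4L^{M+1-r}
\]
and
\[
\norm{S_Ef}_1\le\lambda\sum_k\frac{\min\{n,n_k\}}{c_kn_k}=\lambda L^{r-M-1}\sum_kL^{-\abs{k-r}}\le4\lambda L^{r-M-1}.
\]
Moreover, $\sum_kc_k(n_k/n)\norm{S_Ez}_1\le1/L$. Hence the first term in \eqref{eq:Dw} is at most
\begin{equation}\label{eq:first}
\norm{S_Ez}_1+16\lambda+O(1/L).
\end{equation}
This bound is trivial if $n=0$.

For the second term, put $U_k=\psi(\{j\colon n<j\le n_k\})$. Since $\abs{U_k}\le n_k$,
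\[
0\le c_k\,\sigma(S_{U_k}f_l)\le\frac{c_k\min\{n_k,n_l\}}{c_ln_l}=L^{-\abs{k-l}},\qquad\sum_kc_k\norm{S_{U_k}z}_1\le\frac1L.
\]
Thus, with $t_k=c_k\,\sigma(S_{U_k}f_k)\in[0,1]$,
\begin{equation}\label{eq:second}
\begin{aligned}
\sum_{j>n}w_j\,x(\psi(j))&=\sigma(S_{E^c}x)+\sum_kc_k\,\sigma(S_{U_k}x)\\
&=\sigma(S_{E^c}z)+\sum_kt_k\lambda_k+O(1/L).
\end{aligned}
\end{equation}
If $n\ge n_M$, then every $t_k$ is zero, and $\norm{S_Ez}_1+\abs{\sigma(S_{E^c}z)}\le1$. If $n<n_M$, then $\norm{S_Ez}_1\le1/L$, and so $\sigma(S_{E^c}z)=\zeta+O(1/L)$. In either case \eqref{eq:first} and \eqref{eq:second} yield \eqref{eq:above}.

Take first $\lambda_k=2/M$ and $\zeta=-1$. Then $\Lambda=1$, $\sum_k\abs{\lambda_k}=2$, and $\abs f=f$ is a coordinate projection of $x$. Let $L\to\infty$ and then $M\to\infty$ in \eqref{eq:below} and \eqref{eq:above}. We find that the supremum of $K_s$ is at least $2$, and that the supremum of $K_l$ is at least $3$.

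If $\FF=\CC$, take also $\lambda_k=(\pi/M)e^{2\pi ik/M}$ and $\zeta=0$. Now $\sum_k\abs{\lambda_k}=\pi$, while
\[
\Lambda=\max_\theta\frac\pi M\sum_{k=1}^M\Bigl(\cos\Bigl(\frac{2\pi k}M-\theta\Bigr)\Bigr)^+\xrightarrow[M\to\infty]{}\frac12\int_0^{2\pi}(\cos s)^+\,ds=1.
\]
Comparing $\abs x=\abs f+\abs z$ with $x$ shows that the supremum of $K_l$ is at least $\pi+1$.
\end{proof}

Once symmetry is given up, the value $2$ is attained.

\begin{proposition}\label{prop:two}
There is an admissible norm $F$ such that $F$ and $F^*$ have Property (A), $K_s(F)\ge2$, and $K_l(F)\ge4$.
\end{proposition}

\begin{proof}
Let $y(i)=i^{-1/2}$ and $\Psi=\Psi_y$, so that $\Gamma_n=\{1,\dots,n\}$ and $s_n\le2\sqrt n$. For $a\in c_{00}$ put $\hat a(i)=\sqrt i\,a(i)$ and $T_n(a)=\sum_{i>n}a(i)$. By \eqref{eq:Psi}, $\Psi(\hat a)\ge\abs{\sigma(a)}$. Suppose that $\abs{a(i)}\le\delta/i$ for all $i$. If $\abs E=n$, then $\sum_{i\in E}\abs{\hat a(i)}\le2\delta\sqrt n$ and $\sum_{i\in E,\,i>n}\abs{a(i)}\le\delta$. Therefore
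\begin{equation}\label{eq:tails}
\Psi(\hat a)\le9\delta+\max_{n\ge0}\abs{T_n(a)}.
\end{equation}

Fix $\delta\in(0,1)$. As the harmonic series diverges, there are an even integer $N$ and a real vector $v$ supported in $[1,N]$ such that
\[
0\le v(2i-1)=-v(2i)\le\frac\delta{2i}\quad(i\in\NN),\qquad\norm{v^+}_1=\norm{v^-}_1=2.
\]
Let $\At_\delta$ consist of the real vectors $a\in c_{00}$ such that $\abs{a(i)}\le\delta/i$ for all $i$, $a(i)\in\{0,v(i)\}$ for $i\le N$, and at least one of the following holds:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{t:0} $a$ vanishes beyond $N$, $\norm{a^+}_1\ge1$ and $\norm{a^-}_1\ge1$;
\item\label{t:-} $a\le0$ beyond $N$, and $\norm{a^-}_1=1$;
\item\label{t:+} $a\ge0$ beyond $N$, and $\norm{a^+}_1=1$.
\end{enumerate}
We need two properties of this set. The first one is
\begin{equation}\label{eq:small}
\Psi(\hat a)\le1+10\delta,\qquad a\in\At_\delta.
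\end{equation}
Let $\alpha$ and $\beta$ be the sums of $a^+$ and $a^-$ over $[1,N]$. Since $-\delta\le T_n(v)\le0$,
\[
-\delta-(2-\alpha)\le\sum_{n<i\le N}a(i)\le2-\beta,\qquad0\le n\le N.
\]
In case \ref{t:0} this gives $-1-\delta\le T_n(a)\le1$ for all $n$. In case \ref{t:-} we have $T_N(a)=\beta-1$, so $T_n(a)\le1$ for $n\le N$. Also, $T_n(a)\le0$ for $n>N$, and $T_n(a)\ge-\norm{a^-}_1=-1$ for all $n$. In case \ref{t:+} we have $T_N(a)=1-\alpha$, and in the same way $-1-\delta\le T_n(a)\le1$ for all $n$. Now \eqref{eq:small} follows from \eqref{eq:tails}.

The second property is that a suppression can be repaired arbitrarily far away: given $a\in\At_\delta$, $A\subset\NN$ and $m\in\NN$, there is $z$ supported beyond $m$ with
\begin{equation}\label{eq:repair}
S_Aa+z\in\At_\delta.
\end{equation}
Indeed, if $S_Aa$ satisfies \ref{t:0} we take $z=0$. Otherwise, $S_Aa$ satisfies \ref{t:-} or \ref{t:+} with ``$\le1$'' in place of ``$=1$''. The missing mass can then be placed beyond $m$, $N$ and $\supp(a)$, because $\sum_i\delta/i=\infty$.

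Let $H$ be the Minkowski functional of the absolutely convex hull of
\[
W=\Bigl\{\frac{\ee_i}2\colon i\in\NN\Bigr\}\cup\Bigl\{\frac{\hat a}{1+10\delta}\colon0<\delta<1,\ a\in\At_\delta\Bigr\}.
\]
By \eqref{eq:Psi} and \eqref{eq:small}, $\Psi\le H\le2\norm\cdot_1$, so $H$ is admissible. We have $H^*(g)=\sup_{f\in W}\abs{\pair fg}$. If $z$ is chosen in \eqref{eq:repair} beyond $\supp(g)$, then
\[
\abs{\pair{\hat a}{S_Ag}}=\abs{\pair{S_A\hat a+\hat z}g}\le(1+10\delta)H^*(g).
\]
Since also $\abs{\pair{\ee_i/2}{S_Ag}}\le H^*(g)$, we get $K_s(H^*)=1$.

By Lemmas~\ref{lem:Psi} and \ref{lem:sandwich} and Proposition~\ref{prop:dualize}, there is a norm $F$ with $\Psi\le F\le H$ such that $F$ and $F^*$ have Property (A). For each $\delta$, the set $\At_\delta$ contains $v$, and it contains a vector $a=v^++z$ with $z$ supported beyond $N$. Thus $F(\hat v)$ and $F(\hat a)$ are at most $1+10\delta$, whereas
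\[
F(S_{[1,N]}\hat a)\ge\sigma(v^+)=2,\qquad F(\abs{\hat v})\ge\sigma(\abs v)=4.
\]
The norm $F$ does not depend on $\delta$, so we may let $\delta\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{thm:main} and \ref{thm:lattice}]
By Proposition~\ref{prop:upper}, a $1$-symmetric basis with Property (A) satisfies the hypothesis of Theorem~\ref{thm:main} and has $K_s<2$. Given $K\in[1,2)$, use Proposition~\ref{prop:lower} to choose $\ww$ with $\inf_jw_j>0$ and $K_s(\norm\cdot_{\DL,\ww})>K$. The norms
\[
F_t=(1-t)\norm\cdot_{\DL,\ww}+t\norm\cdot_1,\qquad0\le t\le1,
\]
are $1$-symmetric, have Property (A), and are uniformly equivalent to $\norm\cdot_1$. Hence $t\mapsto K_s(F_t)$ is continuous. Since $K_s(F_1)=1$, it takes the value $K$. This proves Theorem~\ref{thm:main}\ref{main:sym}. Part \ref{main:two} follows from Proposition~\ref{prop:two} and the bound $K_s\le2$.

The first statement of Theorem~\ref{thm:lattice} follows from Propositions~\ref{prop:upper} and \ref{prop:lower}. The second follows from Proposition~\ref{prop:two} and the inequality $K_l\le2K_s\le4$.
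\end{proof}

\section{Remarks on $1$-greedy bases and renormings}\label{s:remarks}\noindent
By \cite[Proposition 3.7]{AABCO}, a $1$-symmetric total basis with $K_s>1$ is equivalent to the canonical basis of $\ell_1$. The space $\ell_1$ remains the only obstruction when symmetry is replaced with our hypothesis.

\begin{corollary}
Let $\BB$ be a basis of $\XX$ such that $\BB$ and $\BB^*$ have Property (A). If $\XX$ contains no isomorphic copy of $\ell_1$, or if $\BB$ is a monotone Schauder basis, then $\BB$ is $1$-greedy.
\end{corollary}

\begin{proof}
Let $F$ be the norm induced by $\BB$. Since $K_s(F^{**})=1$, it suffices to show that $F=F^{**}$. For a monotone basis this follows from Lemma~\ref{lem:bidual}\ref{bi:1}. In the other case, $\BB$ is unconditional by Theorem~\ref{thm:main}, and James' theorem \cite{James} says that an unconditional basis of a space without copies of $\ell_1$ is shrinking. So the span of $\BB^*$ is dense in $\XX^*$, and again $F=F^{**}$.
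\end{proof}

Marcos and Ansorena \cite{MA} proved that every unconditional bidemocratic basis is $1$-greedy under some equivalent norm. The tools of Section~\ref{s:levelled} allow us to treat the dual basis at the same time, and the Main Theorem supplies a converse in which unconditionality is not assumed.

\begin{theorem}
For a basis $\BB$ of a Banach space $\XX$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=iii]
\item\label{r:1} There is an equivalent norm on $\XX$ for which $\BB$ and $\BB^*$ have Property (A).
\item\label{r:2} There is an equivalent norm on $\XX$ for which $\BB$ and $\BB^*$ are $1$-greedy and $K_l=1$.
\item\label{r:3} $\BB$ is unconditional and bidemocratic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:known} shows that \ref{r:2} implies \ref{r:1}, and Theorem~\ref{thm:main} shows that \ref{r:1} implies \ref{r:3}. Assume \ref{r:3}. After a first renorming, the induced norm $F_0$ has $K_l(F_0)=1$ and is $\Delta$-bidemocratic for some $\Delta$. Let $y\in c_{00}$ with $F_0^*(y)\le1$, and let $\abs E=n\ge1$. For suitable signs $\varepsilon$ and $\delta$,
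\[
\frac{s_n}n\sum_{i\in E}\abs{f(i)}\le\frac1n\,F_0(\Ind_{\varepsilon,\Gamma_n})\,F_0^*(\Ind_{\delta,E})\,F_0(f)\le\Delta F_0(f).
\]
Hence $\Psi_y\le H:=(1+2\Delta)F_0$. The supremum $\Psi$ of these seminorms is levelled, and $\Psi\ge F_0^{**}=F_0$ by \eqref{eq:Psi}.

Let $F$ be the largest levelled seminorm bounded above by $H$. By Lemma~\ref{lem:sandwich} and Proposition~\ref{prop:dualize}, $F_0\le F\le H$, and both $F$ and $F^*$ have Property (A). If $\mu$ is a sequence of signs, then $f\mapsto F(\mu f)$ is levelled and bounded above by $H$, so $F(\mu f)\le F(f)$. Thus $K_l(F)=K_l(F^*)=1$, and \ref{r:2} follows from Theorem~\ref{thm:known}.
\end{proof}

One constant is left undetermined by our arguments.

\begin{question}
For complex scalars, what is the supremum of $K_l$ over the bases $\BB$ such that $\BB$ and $\BB^*$ have Property (A)? It is finite by Theorem~\ref{thm:main}, and at least $\pi+1$ by Theorem~\ref{thm:lattice}.
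\end{question}

\end{document}
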